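\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,fullpage}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb D}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mS}{\mathcal S}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
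\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\scat}{\mathcal C\mathit{at}}
\newcommand{\CatSp}{\mathrm{CatSp}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Atwo}{\infty\Cat^{\adj\geq 2}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FunL}{\mathrm{Fun}^{\mathrm L}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\cocart}{\mathrm{cocart}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tu}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
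\newcommand{\opb}[1]{\mathbin{\vec\times_{#1}}}

\begin{document}

\title{\textsc{Commutativity in Oriented Category Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gray tensor product is the product of $(\infty,\infty)$-categories that adds dimensions.
Unlike the product of spaces it is not commutative, and this defect is inherited by the categories enriched in it and by the tensor product of categorical spectra.
We show that the obstruction to commutativity is exactly the absence of adjoints.

We prove that the Gray tensor product has a unique symmetric monoidal refinement on the $(\infty,\infty)$-categories whose cells of dimension at least two have adjoints.
This symmetric monoidal category is the abelianization of the Gray tensor product: every colimit preserving monoidal functor to a presentably symmetric monoidal category factors through it, by a unique symmetric monoidal functor.
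Likewise, categorical spectra with adjoints form a symmetric monoidal category, the abelianization of categorical spectra.
We also obtain a symmetric tensor product of symmetric monoidal $(\infty,n)$-categories with duals, which adds the finite dimensions $n$.
The proofs do not use the cobordism hypothesis.

Two structural results lie behind these theorems.
Over a base with adjoints, all variances of fibration coincide.
And a colimit preserving functor can be compatible with Gray tensors in at most one way.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Commutativity in geometry and topology}
The product of an $a$-cell and a $b$-cell is an $(a+b)$-cell, and exchanging the factors multiplies its orientation by $(-1)^{ab}$.
Spaces, chain complexes and spectra can absorb this sign, because each of their cells can be traversed backwards.
Their products are therefore commutative.
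For spectra, commutativity up to homotopy was known long before coherent commutativity, and it is the latter that commutative ring spectra require.

\subsection{Commutativity in higher category theory}
In an $\infty$-category\footnote{Throughout, $n$-category means $(\infty,n)$-category, for $0\leq n\leq\infty$.} the cells are directed, and the product which adds dimensions is the Gray tensor product $\boxtimes$.
Gepner and Heine \cite{GH} call categories enriched in it \emph{oriented}, and show that this enrichment governs gluing constructions such as cylinders, cones and suspensions.

The sign can now no longer be absorbed.
The square $\bD^1\boxtimes\bD^1$ contains a $2$-cell between its two boundary paths, and a symmetry would have to reverse this cell.
As a result, each basic notion comes in two versions: lax and oplax transformations, oriented and antioriented categories, oriented and antioriented colimits.
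The same happens stably.
Masuda's tensor product of categorical spectra \cite{Masuda} is only associative, so it supports no notion of commutative ring.

One can force commutativity by inverting all cells of dimension at least two, which turns $\boxtimes$ into the cartesian product of $1$-categories.
This discards the higher categories one set out to study.
We determine the universal way of making $\boxtimes$ commutative, and find that no cell has to be inverted.

\subsection{Adjoints and rotations}
An adjoint of a cell is a cell in the opposite direction, and so is a candidate for its negative.
Passing to adjoints of $k$-cells also reverses the $(k+1)$-cells.
It behaves like a half turn in the plane spanned by these two directions.
When infinitely many directions are available, any reflection is an infinite product of half turns.
The contractibility of the spaces of linear isometries $(\mathbb R^\infty)^k\to\mathbb R^\infty$ then suggests that the Gray tensor product of $\infty$-categories with adjoints should be coherently commutative.

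A proof along these lines would need the orthogonal groups to act on higher categories with adjoints, a problem tied to the cobordism hypothesis \cite{LurieTFT,Dagger}.
We construct only the half turns and their infinite products.
They come from the Grothendieck construction: a fibration over a base with adjoints can be straightened in several ways, and comparing these rotates the base.

\subsection{The coherence problem}
The rotations give a natural equivalence between the two orders of a tensor product.
Its coherence has a different source, which does not involve adjoints.
We show that the multiplication
\[
\infty\Cat\otimes\infty\Cat\to\infty\Cat
\]
of the Gray monoidal structure is a localization of presentable categories.
We call a monoidal category with this property \emph{unramified}.
In an unramified monoidal category, a natural automorphism of an iterated tensor product is determined by its value on the unit.
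Consequently each coherence datum is chosen from a contractible space.

\subsection{Main results}
Let $\Atwo\subset\infty\Cat$ be the full subcategory of $\infty$-categories in which every cell of dimension at least two has a left and a right adjoint.
It contains the $1$-categories and the $\infty$-categories with all adjoints.
The reflection onto it is compatible with the Gray tensor product.

\begin{theorem}[Theorem \ref{main}]
The Gray monoidal structure on $\Atwo$ has a contractible space of symmetric monoidal refinements.
For every presentably symmetric monoidal category $\mW$, restriction along the reflection is an equivalence
\[
\Map_{\CAlg(\PrL)}(\Atwo,\mW)\simeq\Map_{\Alg(\PrL)}((\infty\Cat,\boxtimes),\mW).
\]
\end{theorem}

Thus adjoints are necessary for commutativity as well as sufficient.

\begin{corollary}[Corollary \ref{classification}]
A monoidal localization of $(\infty\Cat,\boxtimes)$ admits a braiding if and only if it is contained in $\Atwo$.
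In that case it is symmetric monoidal in a unique way.
\end{corollary}

Stably, the distinction between dimension one and higher dimensions disappears.

\begin{theorem}[Theorems \ref{stable} and \ref{stableuniv}]
The tensor product on the category $\infty\CatSp^\adj$ of categorical spectra with adjoints has a contractible space of symmetric monoidal refinements.
For every presentably symmetric monoidal category $\mW$ there is an equivalence
\[
\Map_{\CAlg(\PrL)}(\infty\CatSp^\adj,\mW)\simeq\Map_{\Alg(\PrL)}(\CatSp,\mW).
\]
\end{theorem}

An $n$-dimensional field theory takes values in a symmetric monoidal $n$-category with duals, whose $n$-cells need not have adjoints.
As $n$ varies these assemble into a single category $0\CatSp^\adj$, in which the tensor product of an $a$-category and a $b$-category is an $(a+b)$-category.

\begin{theorem}[Theorem \ref{stable}]
The tensor product on $0\CatSp^\adj$ has a contractible space of symmetric monoidal refinements.
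\end{theorem}

The proofs rest on the next two results.
For a set $J$ of positive integers, let $B^J$ denote $B$ with the cells of dimensions in $J$ reversed.

\begin{theorem}[Theorems \ref{types} and \ref{rotation}]
Let $B$ be an $\infty$-category whose $k$-cells have both adjoints for all $k\in J$.
A functor $p\colon E\to B$ is a cocartesian fibration if and only if $p^J$ is.
There is an equivalence $B^{J+1}\simeq B^J$, natural in $B$.
\end{theorem}

\begin{theorem}[Corollary \ref{property}]
Let $\mM,\mN$ be presentable oriented categories.
The forgetful functor from left adjoint oriented functors $\mM\to\mN$ to functors of the underlying categories is fully faithful.
\end{theorem}

In Section \ref{applications} we deduce that lax and oplax transformations into an object of $\Atwo$ agree, and that oriented categories with morphism objects in $\Atwo$ have tensor products and functor categories.

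\subsection{Relation to other work}
The Gray tensor product of weak higher categories is treated by Campion \cite{CampionCubes,CampionGray} and Loubaton \cite{LoubatonCat}.
Our starting point is the proposal of Gepner and Heine \cite[\S 1.7]{GH} to express the existence of adjoints through bicartesian fibrations.
We use their Grothendieck construction, which was also obtained by Loubaton \cite{LoubatonCat}.
Passing to adjoints by straightening one fibration in two ways is a standard method for $1$-categories; see \cite[\S 5.2]{HTT} and \cite{HHLN}.
The interpretation of adjoints as rotations comes from the study of field theories \cite{LurieTFT,Dagger}.

The closest earlier work is Masuda's \cite{Masuda}.
He constructs the associative tensor product of categorical spectra, shows that it descends to spectra with adjoints, and raises the problem of its noncommutativity.
The expectation that adjoints should repair it is not original to this paper.
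Corollary \ref{ideal} is an unstable form of his descent theorem, closely related to results of Johnson-Freyd and Scheimbauer \cite{JFS}; we include a short proof by fibrations.
The stable theory, with and without adjoints, is also developed by Heine \cite{HeineStable,HeineAdj}.
We know of no earlier proof of the symmetric monoidal structures or of the universal properties above.

The essential input for coherence is Loubaton's effectivity theorem \cite{LoubatonEff}.
The density of Gray products of simplices, Proposition \ref{grids}, is a direct consequence of it; see also \cite{LR,KN}.
Our commutativity criterion extends the familiar uniqueness of multiplications on idempotent algebras \cite[\S 4.8.2]{HA}, \cite{GGN}.

\subsection{Notation and terminology}
All higher categories are univalent, and a category is a $1$-category.
The source \cite{GH} also allows non-univalent $\infty$-categories; we use its results only for univalent ones.

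\begin{notation}
We use the following conventions.
\begin{enumerate}[(1)]\setlength{\itemsep}{-2pt}
\item $\mS$ is the category of spaces, $*$ is the final object, and $\mP(-)$ denotes presheaves of spaces.
\item $n\Cat$ is the category of small $n$-categories, and $\iota_n$ is right adjoint to $n\Cat\subset\infty\Cat$. The category $\infty\Cat$ is the limit of the $n\Cat$ along the functors $\iota_n$.
\item $\Mor_C(x,y)$ is a morphism $\infty$-category, $\Fun$ is the cartesian internal hom, and $\infty\scat$ is $\infty\Cat$ enriched by $\Fun$. We write $\bD^1=[1]$.
\item $\PrL$ is the category of presentable categories and colimit preserving functors, with tensor product $\otimes$ and internal hom $\FunL$.
\item A \emph{localization} is a morphism of $\PrL$ with fully faithful right adjoint. A localization of a presentably monoidal category is \emph{monoidal} if the local objects are closed under both internal homs out of arbitrary objects. Its target then inherits a monoidal structure.
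\item The product of a general monoidal category is written $\odot$ and its unit $\tu$.
\item $I\sd J$ is the symmetric difference of two sets of positive integers, and $J+1=\{j+1\mid j\in J\}$.
\end{enumerate}
\end{notation}

\section{Higher categories}

This section fixes definitions and states the results that we quote.

\subsection{The Gray tensor product}

\begin{notation}
For a set $J$ of positive integers, $(-)^J$ is the involution of $\infty\Cat$ reversing the cells whose dimension lies in $J$.
We have
\[
(C^I)^J\simeq C^{I\sd J},\qquad \Mor_{C^{J+1}}(x,y)\simeq\Mor_C(x,y)^J,\qquad \Fun(X^J,Y^J)\simeq\Fun(X,Y)^J.
\]
We write $(-)^\co$ for the reversal of all even dimensions and $D$ for the reversal of all dimensions.
\end{notation}

We need the following properties of the Gray tensor product \cite{CampionCubes,CampionGray}, \cite[\S 2.2]{GH}.

\begin{theorem}\label{gray}
The Gray tensor product $\boxtimes$ is a presentably monoidal structure on $\infty\Cat$ with unit $*$.
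\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The Gray tensor product of an $a$-category and a $b$-category is an $(a+b)$-category.
\item The cubes $(\bD^1)^{\boxtimes m}$ generate $\infty\Cat$ under colimits.
\item There is a natural equivalence $(X\boxtimes Y)^\co\simeq Y^\co\boxtimes X^\co$.
\end{enumerate}
\end{theorem}

\begin{notation}
The right adjoints of $X\boxtimes(-)$ and $(-)\boxtimes X$ are $\Fun^\lax(X,-)$ and $\Fun^\oplax(X,-)$.
By (3),
\begin{equation}\label{laxco}
\Fun^\lax(\bD^1,C)\simeq\Fun^\oplax(\bD^1,C^\co)^\co .
\end{equation}
If $C$ is a $1$-category, both arrow $\infty$-categories are the usual arrow category.
The oriented pullback of $X\to C\leftarrow Y$ and the lax coslice under $c\in C$ are
\[
X\opb{C}Y=X\times_C\Fun^\oplax(\bD^1,C)\times_CY,\qquad C_{c/\!/}=\{c\}\times_C\Fun^\lax(\bD^1,C).
\]
\end{notation}

An object of $C_{c/\!/}$ is a $1$-cell $h\colon c\to y$.
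A $1$-cell from $h$ to $h'$ over $g\colon y\to y'$ is a $2$-cell $h'\Rightarrow gh$, and these compose by pasting.
The higher cells are described recursively by the formulas in \cite[\S 2.2]{GH}:

\begin{proposition}\label{homs}
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item Each morphism $\infty$-category of $X\opb{C}Y$ has the form $Y'\opb{C'}X'$, where $X',Y',C'$ are morphism $\infty$-categories of $X,Y,C$.
\item For $h\colon c\to y$ there is an equivalence $\Mor_{C_{c/\!/}}(\id_c,h)\simeq\Mor_C(c,y)_{h/\!/}$ over $\Mor_C(c,y)$.
\end{enumerate}
\end{proposition}

We use Loubaton's effectivity theorem \cite{LoubatonEff} in the form recalled in \cite[\S 3.6]{GH}.

\begin{theorem}\label{effective}
Send a functor $A\to C$ of $\infty$-categories to the simplicial $\infty$-category
\[
[k]\mapsto A^{\times(k+1)}\times_{C^{\times(k+1)}}\Fun^\oplax([k],C).
\]
This construction is fully faithful on the full subcategory of $\Fun(\bD^1,\infty\Cat)$ spanned by the essentially surjective functors.
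\end{theorem}

\subsection{Fibrations}

Let $p\colon E\to B$ be a functor.
A $1$-cell $x\to y$ of $E$ is \emph{cocartesian} if for every $z$ the functor
\[
\Mor_E(y,z)\to\Mor_E(x,z)\times_{\Mor_B(px,pz)}\Mor_B(py,pz)
\]
is an equivalence. Cartesian $1$-cells are defined dually.
A $k$-cell is (co)cartesian if it is a (co)cartesian $1$-cell for the functor induced by $p$ on $(k-1)$-fold morphism $\infty$-categories.
Cocartesian $1$-cells compose, and a cocartesian cell over an equivalence is an equivalence.

\begin{definition}
Let $I$ be a set of positive integers.
Call a $k$-cell \emph{distinguished} if it is cartesian and $k\in I$, or cocartesian and $k\notin I$.
The functor $p$ is a \emph{fibration of type $I$} if the following hold.
\begin{enumerate}[(1)]\setlength{\itemsep}{-2pt}
\item Every $k$-cell of $B$ has a distinguished lift with any prescribed lift of its target if $k\in I$, and with any prescribed lift of its source if $k\notin I$.
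\item Distinguished cells are stable under whiskering by cells of lower dimension.
\end{enumerate}
A map of fibrations of type $I$ is a functor over $B$ which preserves distinguished cells.
\end{definition}

\begin{remark}\label{typerev}
The functor $p$ has type $I$ if and only if $p^J$ has type $I\sd J$.
In the language of \cite[\S 2.3]{GH}, the fibrations of type $\emptyset$ are the anticocartesian fibrations.
The cocartesian fibrations have as type the even numbers, and the cartesian fibrations the odd numbers.
\end{remark}

We write $\infty\scat^\cocart_{/B}$ for the $\infty$-category of cocartesian fibrations over $B$.
Its morphism $\infty$-categories are the full subcategories of $\Fun_B(E,E')$ spanned by the maps of fibrations.
The next theorem collects results from \cite[\S\S 2.3, 2.4, 4.3]{GH}.

\begin{theorem}\label{groth}
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
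\item The projections $\Fun^\oplax(\bD^1,C)\to C$ and $\{x\}\opb{C}C\to C$ to the target are cocartesian fibrations. The projection $C\opb{C}\{y\}\to C$ to the source is a cartesian fibration. Moreover $\{x\}\opb{C}\{y\}\simeq\Mor_C(x,y)$.
\item The Grothendieck construction is an equivalence of $\infty$-categories $\Fun(B,\infty\scat)\simeq\infty\scat^\cocart_{/B}$, natural in $B$ with respect to restriction and pullback.
\end{enumerate}
\end{theorem}

\subsection{Adjoints}

\begin{definition}
An $\infty$-category \emph{has adjoints in dimension $k$} if each $k$-cell has a left and a right adjoint, as a $1$-cell in the homotopy $2$-category of a $(k-1)$-fold morphism $\infty$-category.
Let
\[
\infty\Cat^\adj\subset\Atwo\subset\infty\Cat
\]
be the full subcategories of $\infty$-categories with adjoints in all dimensions $k\geq1$, respectively $k\geq 2$.
\end{definition}

\begin{remark}\label{adjlocal}
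Having adjoints in dimension $k$ is invariant under all reversals $(-)^J$.
By the homotopy uniqueness of adjunctions \cite{RV}, it means being local for the $(k-1)$-fold suspensions of the two inclusions of $\bD^1$ into the free adjunction.
Hence it is stable under limits, and both subcategories above are localizations of $\infty\Cat$.
\end{remark}

\begin{notation}
For $1\leq n\leq\infty$ let $\Rig_n\subset\CMon(n\Cat)$ be the full subcategory of symmetric monoidal $n$-categories \emph{with duals}: all objects are dualizable, and there are adjoints in all dimensions $0<k<n$.
Put $\Rig_0=\CMon(\mS)$.
Each $\Rig_n$ is a localization of $\CMon(n\Cat)$.
We write $\Fr_n\colon n\Cat\to\Rig_n$ for the left adjoint of the forgetful functor.
\end{notation}

\subsection{Categorical spectra}

A categorical spectrum is a sequence of pointed $\infty$-categories $X_a$ with equivalences $X_a\simeq\Omega X_{a+1}$, where $\Omega$ takes endomorphisms of the base point.
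Each $X_a$ is symmetric monoidal, and categorical spectra form a semiadditive presentable category $\CatSp$.

\begin{notation}\label{filtration}
Let $d\in\{0,\infty\}$.
Let $d\CatSp\subset\CatSp$ consist of those $X$ for which each $X_a$ is an $(a+d)$-category, and $d\CatSp^\adj$ of those for which each $X_a$ lies in $\Rig_{a+d}$.
Thus $d\CatSp^\adj$ is the limit of the categories $\Rig_{a+d}$ along $\Omega$.
Delooping is a fully faithful left adjoint to $\Omega$.
So $d\CatSp^\adj$ is also the colimit in $\PrL$ of full subcategories
\[
\mV_0\subset\mV_1\subset\cdots,\qquad\mV_a\simeq\Rig_{a+d}.
\]
For an $(a+d)$-category $K$ let $\langle K\rangle_a\in\mV_a$ correspond to $\Fr_{a+d}(K)$.
It is the reflection of $\Sigma^{-a}\Sigma^\infty_+K$ into $d\CatSp^\adj$.
\end{notation}

We take the following from Masuda \cite[Theorems A and D, and Chapter 4]{Masuda}.

\begin{theorem}\label{masuda}
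\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $\CatSp$ is presentably monoidal, and $\Sigma^\infty_+\colon(\infty\Cat,\boxtimes)\to\CatSp$ is monoidal.
\item The shift $\Sigma$ is left multiplication by an invertible object $S^1$, and there is a natural equivalence $S^1\odot\Sigma^\infty_+K\simeq\Sigma^\infty_+(DK)\odot S^1$.
\item For $d\in\{0,\infty\}$ the subcategory $d\CatSp$ is monoidal, and $d\CatSp^\adj$ is a monoidal localization of it.
\end{enumerate}
\end{theorem}

In particular the unit of $d\CatSp^\adj$ is $\langle *\rangle_0$, and there are equivalences
\begin{equation}\label{freeproduct}
\langle K\rangle_a\odot\langle K'\rangle_b\simeq\langle D^bK\boxtimes K'\rangle_{a+b},
\end{equation}
natural in $K$ and $K'$.

\section{Unramified monoidal categories}

\subsection{Linearity as a property}

\begin{lemma}\label{loc}
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
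\item If $f$ is a localization, then $g$ is a localization if and only if $gf$ is.
\item Localizations are stable under tensor products, and under colimits in the arrow category of $\PrL$.
\item Restriction along a localization is fully faithful on $\FunL(-,\mN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows by passing to right adjoints.
For (2), recall that $\mM\otimes\mN$ is the category of limit preserving functors $\mN^\op\to\mM$, and that the right adjoint of $f\otimes\mN$ is composition with the right adjoint of $f$.
Colimits in $\PrL$ are limits along right adjoints, and a limit of fully faithful functors is fully faithful.
Statement (3) is part of the universal property of a localization.
\end{proof}

\begin{definition}
A presentably monoidal category $\mV$ is \emph{unramified} if its multiplication $\mu\colon\mV\otimes\mV\to\mV$ is a localization.
\end{definition}

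\begin{remark}\label{unramloc}
The name refers to the condition that a diagonal be an open immersion.
If $\mV$ is unramified, then so is $\mV$ with the reversed product.
So is every monoidal localization $L\colon\mV\to\mL$, by Lemma \ref{loc} and the equivalence $\mu_\mL\circ(L\otimes L)\simeq L\circ\mu_\mV$.
\end{remark}

\begin{proposition}\label{linear}
Let $\mV$ be unramified and let $\mM,\mN$ be left $\mV$-modules in $\PrL$.
The forgetful functor $\FunL_\mV(\mM,\mN)\to\FunL(\mM,\mN)$ is fully faithful.
\end{proposition}

\begin{proof}
Under the equivalence $\FunL(\mM,\mN)\simeq\FunL_\mV(\mV\otimes\mM,\mN)$, the forgetful functor is restriction along the action $\lambda\colon\mV\otimes\mM\to\mM$, a map of left modules.
The functor $\lambda\simeq\mu\otimes_\mV\mM$ is the colimit of the functors $\mu\otimes\mV^{\otimes k}\otimes\mM$, so it is a localization by Lemma \ref{loc}.

The bar resolution expresses $\FunL_\mV(-,\mN)$ as the limit of the functors $\FunL(\mV^{\otimes k}\otimes-,\mN)$.
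Restriction along $\lambda$ is fully faithful on each of these by Lemma \ref{loc}, and hence on the limit.
\end{proof}

\begin{corollary}\label{multi}
Let $\mV$ be unramified and let $\mN$ be a left $\mV$-module in $\PrL$.
For every $k\geq0$ the functor
\[
\rho^k\colon\mN\to\FunL(\mV^{\otimes k},\mN),\qquad Y\mapsto\big((X_1,\dots,X_k)\mapsto X_1\odot\cdots\odot X_k\odot Y\big)
\]
is fully faithful.
\end{corollary}

\begin{proof}
The case $k=0$ is trivial, and $k=1$ is Proposition \ref{linear} for $\mM=\mV$.
In general $\rho^{k+1}$ is $\rho^1$ followed by $\FunL(\mV,\rho^k)$, so the claim follows by induction.
\end{proof}

We will recognize unramified categories by means of filtrations.

\begin{proposition}\label{filtered}
Let $\mV$ be presentably monoidal.
Suppose that $\mV$ is the colimit in $\PrL$ of full subcategories $\mV_0\subset\mV_1\subset\cdots$ which contain $\tu$, and that the product restricts to localizations $\mV_a\otimes\mV_a\to\mV_{2a}$.
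\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $\mV$ is unramified.
\item For each $a$ the functor $\rho_a\colon\mV\to\FunL(\mV_a,\mV)$, $Y\mapsto(-)\odot Y$, is fully faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The multiplication is the colimit of the given localizations.

(2): Fix $Y,Z\in\mV$.
Let $N_a$ be the space of transformations $K\odot Y\to K\odot Z$ natural in $K\in\mV_a$.
Let $N_{a,a}$ be the space of transformations $K\odot K'\odot Y\to K\odot K'\odot Z$ natural in $K,K'\in\mV_a$.
Restriction along the product gives a map $m\colon N_{2a}\to N_{a,a}$, which is an equivalence by Lemma \ref{loc}(3).

Let $r,r'\colon N_{a,a}\to N_a$ be obtained by setting $K=\tu$ and $K'=\tu$, respectively.
Both $rm$ and $r'm$ are the restriction $N_{2a}\to N_a$. Hence $r\simeq r'$.
Define $w\colon N_a\to N_{a,a}$ by $w(\nu)_{K,K'}=K\odot\nu_{K'}$.
Then $rw$ is the identity, whereas $r'w$ sends $\nu$ to $\rho_a(\nu_\tu)$.
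So evaluation at $\tu$ is a right inverse of $\rho_a\colon\Map_\mV(Y,Z)\to N_a$.
It is evidently also a left inverse.
\end{proof}

\subsection{The Gray tensor product is unramified}

\begin{proposition}\label{grids}
For every finite $m\geq0$ the colimit preserving functor
\[
\mP(\Delta^{\times m})\to m\Cat,\qquad([k_1],\dots,[k_m])\mapsto[k_1]\boxtimes\cdots\boxtimes[k_m],
\]
is a localization.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.
For an $m$-category $C$ let $N_\bullet(C)$ be the simplicial object which Theorem \ref{effective} assigns to $\iota_{m-1}C\to C$.
The functor $C\mapsto(\iota_{m-1}C\to C)$ is fully faithful and takes values in essentially surjective functors.
So $N_\bullet$ is fully faithful on $m\Cat$.

We claim that each $N_k(C)$ is an $(m-1)$-category.
It is an iterated pullback of copies of $N_1(C)=\iota_{m-1}C\opb{C}\iota_{m-1}C$ over $\iota_{m-1}C$, so we may assume $k=1$.
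By Proposition \ref{homs}(1), each $(m-1)$-fold morphism $\infty$-category of $N_1(C)$ is an oriented pullback of two spaces over a $1$-category.
This is an ordinary comma category in which every morphism is invertible, which proves the claim.

As $\iota_{m-1}$ preserves limits, it follows that $N_k(C)\simeq\iota_{m-1}\Fun^\oplax([k],C)$.
Hence $\Map(K,N_k(C))\simeq\Map(K\boxtimes[k],C)$ for every $(m-1)$-category $K$.
The right adjoint of the functor in the statement is therefore the composite
\[
m\Cat\xrightarrow{N_\bullet}\Fun(\Delta^\op,(m-1)\Cat)\to\Fun(\Delta^\op,\mP(\Delta^{\times(m-1)})).
\]
The second functor is fully faithful by induction.
\end{proof}

\begin{theorem}\label{unram}
For all finite $a,b$ the functor $\boxtimes\colon a\Cat\otimes b\Cat\to(a+b)\Cat$ is a localization.
The monoidal category $(\infty\Cat,\boxtimes)$ and all its monoidal localizations are unramified.
\end{theorem}

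\begin{proof}
Consider
\[
\mP(\Delta^{\times(a+b)})\simeq\mP(\Delta^{\times a})\otimes\mP(\Delta^{\times b})\to a\Cat\otimes b\Cat\to(a+b)\Cat .
\]
By Proposition \ref{grids} and Lemma \ref{loc}, the first arrow and the composite are localizations. So the second arrow is one.
Now apply Proposition \ref{filtered}(1) to the filtration of $\infty\Cat$ by the subcategories $a\Cat$, and use Remark \ref{unramloc}.
\end{proof}

A presentable oriented category is a right $(\infty\Cat,\boxtimes)$-module in $\PrL$, and a left adjoint oriented functor is a map of such modules \cite[\S 2.2]{GH}.
Proposition \ref{linear}, applied to the reversed product, gives the following.

\begin{corollary}\label{property}
Let $\mM,\mN$ be presentable oriented categories.
The forgetful functor from left adjoint oriented functors $\mM\to\mN$ to $\FunL(\mM,\mN)$ is fully faithful.
\end{corollary}

\subsection{A criterion for commutativity}

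\begin{theorem}\label{criterion}
Let $\mV$ be unramified.
Suppose that for every $X\in\mV$ the functors $X\odot(-)$ and $(-)\odot X$ are equivalent.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The space of symmetric monoidal structures refining the monoidal structure of $\mV$ is contractible.
\item For every presentably symmetric monoidal category $\mW$, the forgetful map
\[
\Map_{\CAlg(\PrL)}(\mV,\mW)\to\Map_{\Alg(\PrL)}(\mV,\mW)
\]
is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in the symmetric monoidal category $\mC=(\PrL)_{\mS/}$ of presentable categories with a chosen object.
Its associative and commutative algebras are those of $\PrL$, the chosen object being the unit \cite[\S 2.1.3]{HA}.
Write $\mu_k\colon\mV^{\otimes k}\to\mV$ for the $k$-fold product.

We first observe the following.
\begin{itemize}
\item[$(*)$] For every map $\phi\colon\mV\to\mW$ in $\Alg(\PrL)$, the component of $\phi\mu_k$ in $\Map_\mC(\mV^{\otimes k},\mW)$ is contractible.
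\end{itemize}
Indeed, its loop space is the fiber of the map $\Aut(\phi\mu_k)\to\Aut(\tu_\mW)$ which evaluates at $(\tu,\dots,\tu)$.
Regard $\mW$ as a left $\mV$-module through $\phi$.
Then $\phi\mu_k=\rho^k(\tu_\mW)$, and evaluation is a left inverse of $\rho^k$.
So this map is an equivalence by Corollary \ref{multi}.

(1): By hypothesis, the functor $\mV\to\FunL(\mV,\mV)$, $X\mapsto X\odot(-)$, takes values in the image of the fully faithful functor $\rho^1$.
It is thus of the form $\rho^1\circ e$, and evaluating at $\tu$ gives $e\simeq\id$.
This provides an equivalence $X\odot Y\simeq Y\odot X$ natural in both variables.
After composing with $\rho^2$ of an automorphism of $\tu$, we may assume that it respects the chosen objects.
Hence the transposition fixes the component of $\mu_2$ in $\Map_\mC(\mV^{\otimes2},\mV)$.
By associativity, all adjacent transpositions fix the component of $\mu_k$, and so all of $\Sigma_k$ does.

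Let $\End(\mV)$ be the endomorphism operad of $\mV$ in $\mC$.
Algebra structures on $\mV$ over a one-colored operad correspond to maps of one-colored operads into $\End(\mV)$ \cite{Haugseng}.
The components of the $\mu_k$ are closed under composition and under the symmetric groups, so they form a suboperad $\mO\subset\End(\mV)$.
By $(*)$ for $\phi=\id$, every space $\mO(k)$ is contractible. Thus $\mO$ is the final operad.

The given map $\Ass\to\End(\mV)$ lands in $\mO$, and so does each extension of it to $\Comm$.
The space of such extensions is therefore a fiber of $\Map(\Comm,\mO)\to\Map(\Ass,\mO)$, which is contractible.

(2): We compare the fibers of both sides over a point $\phi\in\Map_\mC(\mV,\mW)$.
If $\phi$ has no monoidal structure, both are empty. Assume that it has one.
Let $\End(\phi)$ be the endomorphism operad of $\phi$ in $\Fun(\bD^1,\mC)$, and put
\[
\mQ=\Comm\times_{\End(\mV)\times\End(\mW)}\End(\phi),
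\]
using the commutative algebra structures on $\mV$ and $\mW$.
The two fibers are $\Map(\Comm,\mQ)$ and $\Map(\Ass,\mQ)$.
The space $\mQ(k)$ is the space of paths from $\phi\mu_k$ to $\mu_k\phi^{\otimes k}$ in $\Map_\mC(\mV^{\otimes k},\mW)$.
It is nonempty because $\phi$ is monoidal, and then contractible by $(*)$.
So $\mQ$ is final and both fibers are contractible.
\end{proof}

\section{Fibrations and adjoints}

\subsection{Bicartesian fibrations}

\begin{lemma}\label{lift}
Let $p\colon E\to B$ be a fibration of type $\emptyset$, and let $h\dashv g$ be an adjunction between $k$-cells of $B$.
Every cocartesian lift $\tilde h$ of $h$ has a right adjoint $\tilde g$ lying over $g$, and $\tilde g$ is cartesian.
\end{lemma}

\begin{proof}
The functors induced by $p$ on morphism $\infty$-categories again have type $\emptyset$, so we may assume $k=1$.
Write $h\colon a\to b$ and $\tilde h\colon x\to y$, and let $\eta,\epsilon$ be the unit and counit of $h\dashv g$.

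Choose a cocartesian lift $\tilde\eta\colon\id_x\Rightarrow t$ of $\eta$.
Since $\tilde h$ is cocartesian and $t$ lies over $gh$, we have $t\simeq\tilde g\tilde h$ for some $\tilde g\colon y\to x$ over $g$.
Choose a cocartesian lift $\tilde\epsilon\colon\tilde h\tilde g\Rightarrow s$ of $\epsilon$.
The $2$-cell
\[
(\tilde\epsilon\tilde h)\circ(\tilde h\tilde\eta)\colon\tilde h\Rightarrow s\tilde h
\]
is cocartesian and lies over $\id_h$, so it is an equivalence.
As $\tilde h$ is cocartesian, it has the form $e\tilde h$ for an equivalence $e\colon\id_y\Rightarrow s$ over the identity.
Replacing $\tilde\epsilon$ by $e^{-1}\circ\tilde\epsilon$, we may assume that $s=\id_y$ and that this triangle identity holds.
It follows formally that the other triangle composite $(\tilde g\tilde\epsilon)\circ(\tilde\eta\tilde g)$ is idempotent in the homotopy $2$-category.
It is also invertible, being cocartesian over $\id_g$.
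So it is the identity, and $\tilde h\dashv\tilde g$.

To see that $\tilde g$ is cartesian, let $z\in E$ lie over $c$ and consider
\[
\gamma\colon\Mor_E(z,y)\to\Mor_E(z,x)\times_{\Mor_B(c,a)}\Mor_B(c,b).
\]
Let $w,w'\colon z\to y$ lie over $u,u'$.
The two adjunctions identify the effect of $\gamma$ on morphisms from $w$ to $w'$ with the functor
\[
\Mor(w,w')\to\Mor(\tilde h\tilde gw,w')\times_{\Mor(hgu,u')}\Mor(u,u')
\]
given by precomposition with $\tilde\epsilon w$.
This is an equivalence because $\tilde\epsilon w$ is cocartesian. So $\gamma$ is fully faithful.

Finally let $v\colon z\to x$ lie over $gu$.
Choose a cocartesian lift $\kappa\colon\tilde hv\Rightarrow w$ of $\epsilon u$.
Then $(\tilde g\kappa)\circ(\tilde\eta v)\colon v\Rightarrow\tilde gw$ is cocartesian over $\id_{gu}$, and hence an equivalence.
So $\gamma$ is essentially surjective.
\end{proof}

\begin{theorem}\label{types}
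Suppose that $B$ has adjoints in every dimension $k\in J$.
For every $I$, the fibrations of type $I$ over $B$ are exactly the fibrations of type $I\sd J$ over $B$, and they have the same maps.
In particular, all types of fibration coincide over an $\infty$-category with adjoints in all dimensions.
\end{theorem}

\begin{proof}
It suffices to pass from type $I$ to type $I\sd J$, since the converse is the same statement for $I\sd J$.
By Remarks \ref{typerev} and \ref{adjlocal} we may reverse the dimensions in $I$ and assume $I=\emptyset$.

Let $k\in J$, let $g$ be a $k$-cell of $B$, and let $x$ lift its target.
Choose $h\dashv g$ and a cocartesian lift $\tilde h$ with source $x$.
By Lemma \ref{lift}, the right adjoint of $\tilde h$ is a cartesian lift of $g$ with target $x$.
Since cartesian lifts and adjoints are unique up to equivalence, the cartesian $k$-cells are exactly the right adjoints of the cocartesian $k$-cells.
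Whiskering and maps of fibrations preserve adjunctions and cocartesian cells. So they preserve cartesian $k$-cells.
\end{proof}

\begin{proposition}\label{total}
Let $p\colon E\to B$ be a fibration of any type.
If $B$ and all fibers of $p$ have adjoints in dimension $k$, then so does $E$.
\end{proposition}

\begin{proof}
We may assume that $p$ has type $\emptyset$.
If $x\to x'$ is a cocartesian lift of $u$, the fiber of $\Mor_E(x,y)\to\Mor_B(px,py)$ over $u$ is $\Mor_{E_{py}}(x',y)$.
So by induction we may assume $k=1$.

Every $1$-cell of $E$ is a cocartesian cell followed by a cell in a fiber.
Both have right adjoints, the first by Lemma \ref{lift}.
By the proof of Theorem \ref{types}, it is also a cell in a fiber followed by a cartesian cell, and both of these have left adjoints.
\end{proof}

\begin{corollary}\label{ideal}
The subcategories $\Atwo$ and $\infty\Cat^\adj$ are monoidal localizations of $(\infty\Cat,\boxtimes)$.
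\end{corollary}

\begin{proof}
Suppose that $C$ has adjoints in dimensions $k$ and $k+1$.
Then each $\Mor_C(x,y)$ has adjoints in dimension $k$.
By Theorem \ref{groth}(1) and Proposition \ref{total}, so does each $C\opb{C}\{y\}$, and then so does $\Fun^\oplax(\bD^1,C)$.
The same holds for $\Fun^\lax(\bD^1,C)$ by \eqref{laxco}.

For either subcategory, consider the $X$ such that $\Fun^\lax(X,-)$ and $\Fun^\oplax(X,-)$ preserve it.
They include $*$ and $\bD^1$, and are closed under $\boxtimes$ and colimits.
By Theorem \ref{gray}(2) they are all $\infty$-categories.
\end{proof}

\subsection{Rotating cells}

\begin{theorem}\label{rotation}
On the category of $\infty$-categories $B$ with adjoints in every dimension $k\in J$, there is a natural equivalence $B^{J+1}\simeq B^J$.
Equivalently, there is a natural equivalence $B\simeq B^{J\sd(J+1)}$.
\end{theorem}

\begin{proof}
The involution $(-)^J$ preserves products, so it refines to an equivalence of $\infty$-categories $\infty\scat^{J+1}\simeq\infty\scat$.
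This induces equivalences $(\infty\scat_{/B})^{J+1}\simeq\infty\scat_{/B^J}$, natural with respect to pullback.
By Remark \ref{typerev} and Theorem \ref{types}, they restrict to equivalences
\[
(\infty\scat^\cocart_{/B})^{J+1}\simeq\infty\scat^\cocart_{/B^J}.
\]
Put $\Phi(B)=\Fun(B,\infty\scat)$.
By Theorem \ref{groth}(2) we obtain equivalences $\theta_B\colon\Phi(B)^{J+1}\simeq\Phi(B^J)$, natural with respect to restriction.

We recover $B$ from $\Phi(B)$ by double dualization.
Put $\Psi(B)=\Fun(\Phi(B),\Phi(*))$, a covariant functor of $B$.
Conjugation by $\theta_B$ and $\theta_*$ gives a natural equivalence
\begin{equation}\label{doubledual}
\Psi(B)^{J+1}\simeq\Psi(B^J).
\end{equation}
Evaluation is a natural functor $B\to\Psi(B)$, which sends an object $b\colon*\to B$ to the restriction functor $b^*$.
It is fully faithful, since the enriched Yoneda lemma identifies it with a composite of two Yoneda embeddings.
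By naturality of $\theta$ with respect to $b\colon*\to B$, the equivalence \eqref{doubledual} sends $b^*$ to $(b^J)^*$.
It therefore restricts to a natural equivalence between the full subcategories $B^{J+1}$ and $B^J$.
\end{proof}

\begin{corollary}\label{reversals}
Let $I$ be a set of positive integers.
There are natural equivalences
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $C\simeq C^I$ for $C\in\infty\Cat^\adj$;
\item $C\simeq C^I$ for $C\in\Atwo$, provided that $1\notin I$;
\item $\mE\simeq\mE^I$ for $\mE\in\Rig_n$, and $\Fr_n(K)\simeq\Fr_n(K^I)$ for $K\in n\Cat$, where $0\leq n\leq\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $J$ be the set of $k$ for which $I\cap\{1,\dots,k\}$ has odd cardinality.
Then $J\sd(J+1)=I$, and $1\notin J$ if $1\notin I$.
This proves (1) and (2).

For (3) we first compare the underlying $n$-categories.
If $n=\infty$ we use (1).
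If $n$ is finite we may assume $I\subset\{1,\dots,n\}$, since reversing dimensions above $n$ is naturally trivial on $n$-categories.
Let $I'$ be whichever of $I+1$ and $(I+1)\cup\{1\}$ has even cardinality.
The set $J$ associated with $I'$ is contained in $\{1,\dots,n\}$, and the delooping $B\mE$ has adjoints in these dimensions.
So $B\mE\simeq(B\mE)^{I'}$, naturally in $\mE$.
This equivalence preserves base points by naturality for $*\to\mE$, and applying $\Omega$ gives $\mE\simeq\mE^I$.

The category $\Rig_n$ is semiadditive and both sides preserve products.
Hence this natural equivalence lifts to commutative monoids \cite{GGN}.
The last claim follows by passing to left adjoints.
\end{proof}

\subsection{Lax and oplax arrows}

We now show that commutativity forces the existence of adjoints.

\begin{proposition}\label{converse}
Suppose that $\Fun^\lax(\bD^1,C)$ and $\Fun^\oplax(\bD^1,C)$ are equivalent over $C\times C$.
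Then $C$ has adjoints in dimension $2$.
\end{proposition}

\begin{proof}
Fix $c,y\in C$, put $M=\Mor_C(c,y)$, and let $\alpha\colon f\to g$ be a $1$-cell of $M$.
We construct a left adjoint of $\alpha$.
This suffices: by \eqref{laxco} the hypothesis also holds for $C^\co$, and $(-)^\co$ exchanges left and right adjoints of $2$-cells.

By hypothesis $C_{c/\!/}\simeq\{c\}\opb{C}C$ over $C$.
So $C_{c/\!/}\to C$ is a cocartesian fibration by Theorem \ref{groth}(1).
In particular it has cartesian lifts of $2$-cells, and these are stable under whiskering.
By Proposition \ref{homs}(2), for each $h\in M$ the projection $M_{h/\!/}\to M$ therefore has cartesian lifts of $1$-cells.

Take $h=g$ and choose a cartesian lift of $\alpha$ with target $\id_g$.
It consists of a $1$-cell $\beta\colon g\to f$ and a $2$-cell $\eta\colon\id_g\Rightarrow\alpha\beta$ of $M$.
Any $1$-cell $v\colon h\to g$ of $M$ defines a $1$-cell from $g$ to $h$ in $C_{c/\!/}$, lying over $\id_y$.
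Whiskering with it shows that $\eta v\colon v\Rightarrow\alpha\beta v$ is a cartesian $1$-cell from $\beta v$ to $v$ in $M_{h/\!/}$.

Let $u\colon h\to f$.
In $M_{h/\!/}$, the $1$-cells from $u$ to $\beta v$ over $\id_f$ are the $2$-cells $\beta v\Rightarrow u$, and the $1$-cells from $u$ to $v$ over $\alpha$ are the $2$-cells $v\Rightarrow\alpha u$.
The cartesian property thus gives a bijection
\[
\{\beta v\Rightarrow u\}\to\{v\Rightarrow\alpha u\},\qquad\xi\mapsto(\alpha\xi)\circ(\eta v),
\]
in the homotopy $2$-category of $M$.
For $v=\alpha$ and $u=\id_f$ we obtain $\epsilon\colon\beta\alpha\Rightarrow\id_f$ with $(\alpha\epsilon)\circ(\eta\alpha)=\id_\alpha$.
For $v=\id_g$ and $u=\beta$, both $(\epsilon\beta)\circ(\beta\eta)$ and $\id_\beta$ are sent to $\eta$, so they agree.
Hence $\beta\dashv\alpha$.
\end{proof}

\begin{theorem}\label{necessary}
Let $\mW$ be a presentably braided monoidal category and $\phi\colon(\infty\Cat,\boxtimes)\to\mW$ a colimit preserving monoidal functor.
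The right adjoint $R$ of $\phi$ takes values in $\Atwo$.
\end{theorem}

\begin{proof}
Let $W\in\mW$.
The braiding gives equivalences
\[
\Map(Y\boxtimes K,RW)\simeq\Map(\phi Y\odot\phi K,W)\simeq\Map(\phi K\odot\phi Y,W)\simeq\Map(K\boxtimes Y,RW).
\]
So $\Fun^\lax(Y,RW)\simeq\Fun^\oplax(Y,RW)$ naturally in $Y$, and for $Y=*$ this is the identity.
By Proposition \ref{converse}, every value of $R$ has adjoints in dimension $2$.
Moreover $\Fun^\oplax(Y,RW)$ is again a value of $R$, namely at an internal hom from $\phi Y$ to $W$.

Let $\mK$ be the class of $C$ such that $\Fun^\oplax(Y,C)$ has adjoints in dimension $2$ for all $Y$.
It contains the values of $R$.
It is closed under limits by Remark \ref{adjlocal}, and under $\Fun^\oplax(\bD^1,-)$ by associativity of $\boxtimes$.
As $\Mor_C(x,y)\simeq\{x\}\opb{C}\{y\}$, it is closed under passage to morphism $\infty$-categories.
So all iterated morphism $\infty$-categories of $RW$ have adjoints in dimension $2$, which is the claim.
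\end{proof}

\section{Abelianization}

\subsection{The abelianization of the Gray tensor product}

\begin{theorem}\label{main}
Let $L\colon\infty\Cat\to\Atwo$ be the reflection, and give $\Atwo$ the monoidal structure $X\odot Y=L(X\boxtimes Y)$ of Corollary \ref{ideal}.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item This monoidal structure has a contractible space of symmetric monoidal refinements.
\item For every presentably symmetric monoidal category $\mW$, restriction along $L$ is an equivalence
\[
\Map_{\CAlg(\PrL)}(\Atwo,\mW)\simeq\Map_{\Alg(\PrL)}((\infty\Cat,\boxtimes),\mW).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1): The monoidal category $\Atwo$ is unramified by Theorem \ref{unram}.
The involution $(-)^\co$ preserves $\Atwo$ and so commutes with $L$.
By Corollary \ref{reversals}(2) its restriction to $\Atwo$ is equivalent to the identity.
With Theorem \ref{gray}(3) this gives natural equivalences
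\[
X\odot Y\simeq(X\odot Y)^\co\simeq Y^\co\odot X^\co\simeq Y\odot X .
\]
So Theorem \ref{criterion}(1) applies.

(2): By Theorem \ref{criterion}(2) the left side is $\Map_{\Alg(\PrL)}(\Atwo,\mW)$.
By the universal property of a monoidal localization \cite[\S 4.1.7]{HA}, this is the subspace of the right side consisting of the functors which invert the $L$-equivalences.
A left adjoint inverts them exactly when its right adjoint takes values in $\Atwo$.
By Theorem \ref{necessary} this is always the case.
\end{proof}

\begin{corollary}\label{classification}
For a monoidal localization $\mL$ of $(\infty\Cat,\boxtimes)$ the following are equivalent.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The monoidal structure of $\mL$ has a braided refinement.
\item It has a contractible space of symmetric monoidal refinements.
\item $\mL\subset\Atwo$.
\end{enumerate}
In particular $\infty\Cat^\adj$ is symmetric monoidal.
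\end{corollary}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{necessary}.
If (3) holds, the product of $X,Y\in\mL$ is the reflection into $\mL$ of their product in $\Atwo$.
It is therefore naturally equivalent to the product of $Y$ and $X$.
Now (2) follows from Theorems \ref{unram} and \ref{criterion}.
\end{proof}

\subsection{Categorical spectra with adjoints}

\begin{theorem}\label{stable}
Let $d\in\{0,\infty\}$.
The monoidal category $d\CatSp^\adj$ is unramified and has a contractible space of symmetric monoidal refinements.
\end{theorem}

\begin{proof}
Write $\mV=d\CatSp^\adj$, with the filtration $\mV_a$ of Notation \ref{filtration}, and put $\mC_a=(a+d)\Cat$.
By Corollary \ref{reversals}(3) we have $\langle K\rangle_a\simeq\langle K^I\rangle_a$ for every $I$, naturally in $K$.
So we may remove the reversal in \eqref{freeproduct} and obtain natural equivalences
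\begin{equation}\label{untwisted}
\langle K\rangle_a\odot\langle K'\rangle_b\simeq\langle K\boxtimes K'\rangle_{a+b}.
\end{equation}
The objects $\langle K\rangle_a$ generate $\mV_a$ under colimits.
Hence the product restricts to functors $\mV_a\otimes\mV_b\to\mV_{a+b}$.

Recall from \cite{GGN} that $\CMon(-)\simeq\CMon(\mS)\otimes(-)$ is the reflection of $\PrL$ onto the semiadditive categories, and that $\CMon(\mS)$ is idempotent.
Each $\mV_a$ is a localization of $\CMon(\mC_a)$.
Therefore $\mV_a\otimes\mV_b$ is a localization of $\CMon(\mC_a\otimes\mC_b)$.
As $\mV$ is semiadditive, the restriction functor
\begin{equation}\label{restrict}
\FunL(\mV_a\otimes\mV_b,\mV)\to\FunL(\mC_a\otimes\mC_b,\mV)
\end{equation}
is fully faithful.
Moreover \eqref{untwisted} extends to a commutative square
\[
\xymatrix{
\CMon(\mC_a\otimes\mC_b)\ar[rr]^{\CMon(\boxtimes)}\ar[d] && \CMon(\mC_{a+b})\ar[d]\\
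\mV_a\otimes\mV_b\ar[rr] && \mV_{a+b}.
}
\]
The vertical functors are localizations, and so is the top one by Theorem \ref{unram} and Lemma \ref{loc}.
Hence the bottom functor is a localization.
Proposition \ref{filtered} now shows that $\mV$ is unramified and that each $\rho_a\colon\mV\to\FunL(\mV_a,\mV)$ is fully faithful.

It remains to check the hypothesis of Theorem \ref{criterion}.
There are natural equivalences
\[
\langle K\rangle_a\odot\langle K'\rangle_b
\simeq\langle(K\boxtimes K')^\co\rangle_{a+b}
\simeq\langle K'^{\,\co}\boxtimes K^\co\rangle_{a+b}
\simeq\langle K'^{\,\co}\rangle_b\odot\langle K^\co\rangle_a
\simeq\langle K'\rangle_b\odot\langle K\rangle_a .
\]
Since \eqref{restrict} is fully faithful, they extend to equivalences $Y\odot X\simeq X\odot Y$ natural in $Y\in\mV_a$ and $X\in\mV_b$.
No compatibility between different $a$ and $b$ will be needed.

Fix $X\in\mV_b$.
For every $a$ the restriction of $X\odot(-)$ to $\mV_a$ lies in the image of $\rho_a$.
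The functor
\[
\rho^1\colon\mV\to\FunL(\mV,\mV)\simeq\lim\nolimits_a\FunL(\mV_a,\mV)
\]
is the limit of the fully faithful functors $\rho_a$.
So $X\odot(-)$ lies in the image of $\rho^1$.
This image is closed under colimits, and the $\mV_b$ generate $\mV$ under colimits.
Thus for every $X\in\mV$ we have $X\odot(-)\simeq(-)\odot X'$ for some $X'$.
Evaluation at $\tu$ gives $X'\simeq X$.
\end{proof}

\begin{theorem}\label{stableuniv}
For every presentably symmetric monoidal category $\mW$, restriction along the reflection is an equivalence
\[
\Map_{\CAlg(\PrL)}(\infty\CatSp^\adj,\mW)\simeq\Map_{\Alg(\PrL)}(\CatSp,\mW).
\]
\end{theorem}

\begin{proof}
We argue as in Theorem \ref{main}(2), using Theorems \ref{criterion}(2) and \ref{masuda}(3).
It suffices to show that for every $\phi\colon\CatSp\to\mW$ in $\Alg(\PrL)$, the right adjoint $R$ takes values in $\infty\CatSp^\adj$.

The functor $W\mapsto(RW)_0$ is right adjoint to the monoidal functor $\phi\circ\Sigma^\infty_+$.
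By Theorem \ref{necessary} it takes values in $\Atwo$.
Since $S^1$ is invertible and $\phi$ is monoidal, $\Sigma^aRW\simeq R(\phi(S^1)^{\odot a}\odot W)$.
Hence every term $(RW)_a$ lies in $\Atwo$.
The $k$-cells of $(RW)_a$, including its objects, are $(k+2)$-cells of $(RW)_{a+2}$.
So $(RW)_a$ has duals.
\end{proof}

\subsection{Applications}\label{applications}

\begin{corollary}
For $X\in\infty\Cat$ and $C\in\Atwo$ there is an equivalence
\[
\Fun^\lax(X,C)\simeq\Fun^\oplax(X,C),
\]
natural in $X$ and $C$, which is the identity for $X=*$.
In particular, oriented and antioriented pullbacks over $C$ agree.
\end{corollary}

\begin{proof}
The two sides represent $K\mapsto\Map(LX\odot LK,C)$ and $K\mapsto\Map(LK\odot LX,C)$, which are identified by the symmetry.
The antioriented pullback is defined like the oriented one, with $\Fun^\lax$ in place of $\Fun^\oplax$.
\end{proof}

\begin{corollary}
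The oriented categories whose morphism $\infty$-categories lie in $\Atwo$ form a presentably symmetric monoidal category.
It is equivalent to the corresponding category of antioriented categories, by an equivalence which preserves objects and morphism $\infty$-categories.
\end{corollary}

\begin{proof}
The inclusion of $\Atwo$ is lax monoidal and induces equivalences on spaces of multimorphisms.
So these are the categories right enriched, respectively left enriched, in $\Atwo$.
For a presentably symmetric monoidal base the two notions agree, and enriched categories form a presentably symmetric monoidal category \cite{GepnerHaugseng}.
\end{proof}

\begin{corollary}
The action of $\prod_{k\geq1}\mathbb Z/2$ on $\infty\Cat^\adj$ by reversal of cells has a contractible space of trivializations.
The same holds for the action of $(\mathbb Z/2)^n$ on $\Rig_n$ when $n$ is finite.
\end{corollary}

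\begin{proof}
By Corollary \ref{reversals}, both actions land in the identity component of the group of autoequivalences.
The loop space of this component is the automorphism group of the identity functor.
By Corollary \ref{multi}, this group is $\Aut(*)\simeq*$ for $\infty\Cat^\adj$.
For $\Rig_n\simeq\mV_n\subset0\CatSp^\adj$, Proposition \ref{filtered}(2) identifies it with the automorphism group of the unit.
The unit is the groupoid of finite sets, the free commutative monoid on a point.
Its automorphisms form the contractible space of one-element sets.
So both identity components are contractible.
\end{proof}

Let $F_n=\Fr_n(*)$ be the free symmetric monoidal $n$-category with duals on one object.

\begin{corollary}\label{bordism}
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The reflected suspension spectrum functor $\Atwo\to\infty\CatSp^\adj$ is symmetric monoidal. Its value $F_\infty$ at the point is the initial commutative algebra in $\infty\CatSp^\adj$.
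\item For finite $n$, the object $F_n\in\mV_n\subset0\CatSp^\adj$ is the $n$-th tensor power of $F_1\in\mV_1$. Hence $\Aut(F_1)\wr\Sigma_n$ acts on $F_n$, and so acts naturally on the space of objects of every symmetric monoidal $n$-category with duals.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) apply Theorem \ref{main}(2) to the monoidal functor $\infty\Cat\to\CatSp\to\infty\CatSp^\adj$.
Statement (2) follows from \eqref{freeproduct} and Theorem \ref{stable}, since $F_n$ corepresents $\iota_0$ on $\Rig_n$.
\end{proof}

\begin{remark}
The cobordism hypothesis identifies $F_n$ with the framed bordism $n$-category \cite{LurieTFT} and $F_\infty$ with the stably framed bordism $\infty$-category \cite[Theorem E]{Masuda}.
Granting it, Corollary \ref{bordism} makes stably framed bordism a commutative ring before any cobordism has been inverted.
Theorem \ref{stableuniv} then characterizes this ring as the unit of the abelianization of categorical spectra.
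We expect the action in (2) to be the restriction of the action of $O(n)$ on framings to the signed permutations, but we do not prove this comparison.
\end{remark}

\end{document}
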